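\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Quasirandom group actions via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill proved two bounds for convolutions associated with a transitive action of a finite group, and deduced from them that large sets grow. We give short, self-contained proofs of all three results, with the same constants. The first bound comes from the parallelogram law and Bessel's inequality, the second from Pythagoras' theorem. Neither proof uses the spectral theorem, singular values, the orthogonality relations or the Fourier transform.
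\end{abstract}

\maketitle

A finite group is called \emph{$d$-quasirandom} when none of its non-trivial irreducible representations has degree less than $d$. The notion is due to Gowers \cite{gowers}, who showed that such a group has no large product-free subset:

\begin{thm}\label{t: gowers}
If $A,B,C$ are subsets of a finite $d$-quasirandom group $G$ and $|A||B||C|>|G|^3/d$, then $AB$ meets $C$.
\end{thm}

Babai, Nikolov and Pyber \cite{bnp} derived this from an inequality for the convolution of two probability distributions on $G$. Gill \cite{gill} then extended both approaches to transitive actions. They lead to two different inequalities, one governed by the degrees of the components of the permutation representation and the other by their multiplicities.

Our purpose is to prove Gill's theorems with as little machinery as possible. The bound involving degrees, and with it Theorem~\ref{t: gowers}, comes from maximizing a single sum of squares. The bound involving multiplicities can be read off from the decomposition that defines them.

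\section{Main results}

Throughout, $G$ is a finite group acting transitively on a set $\Omega$ with $|\Omega|\geq 2$, and $H$ is the stabilizer of a point. Among the non-trivial irreducible components of the permutation representation $\C^\Omega$, let $d_H$ be the least degree and $m_H$ the least multiplicity.

Functions on a finite set carry the standard inner product, so $\|f\|^2=\sum_x|f(x)|^2$. The group acts on functions on $\Omega$ by the isometries $(gf)(\omega)=f(g^{-1}\omega)$, and the \emph{convolution} of $X:G\to\R$ with $f$ is
\[
X\ast f=\sum_{g\in G}X(g)\,gf.
\]
We write $V$ for the space of real functions on $\Omega$ that sum to $0$, and $U_G$, $U_\Omega$ for the uniform probability distributions on $G$ and $\Omega$.

The first convolution theorem is \cite[Theorem 2]{gill}.

\begin{thm}\label{t: degree}
For probability distributions $X$ on $G$ and $Y$ on $\Omega$,
\[
\|X\ast Y-U_\Omega\|\leq\sqrt{|G|/d_H}\cdot\|X-U_G\|\cdot\|Y-U_\Omega\|.
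\]
\end{thm}

For the second, given $S\subseteq G$, put $\ell_S=\max_{g_1,g_2\in G}|S\cap g_1Hg_2|$.

\begin{thm}\label{t: multiplicity}
If $X:G\to\R$ vanishes outside $S$, and $f\in V$, then
\[
\|X\ast f\|\leq\sqrt{\ell_S|\Omega|/m_H}\cdot\|X\|\cdot\|f\|.
\]
\end{thm}

When $X$ is the characteristic function $\chi_S$, this is \cite[Theorem 3]{gill}. Gill remarks in \cite[\S6.1]{gill} that his method has no evident extension to other measures on $S$. Here they need no extra work.

\subsection{General consequences}

Write $S(\Gamma)=\{s\gamma\mid s\in S,\ \gamma\in\Gamma\}$. The two values of $K$ below give the two inequalities of \cite[Theorem 4]{gill}.

\begin{thm}\label{t: growth}
Let $S\subseteq G$ and $\Gamma\subseteq\Omega$ be non-empty, and let $K$ be either $|G|/d_H$ or $\ell_S|\Omega|/m_H$. Then
\[
|S(\Gamma)|>\frac{|\Omega|}{1+\frac{K|\Omega|}{|S||\Gamma|}}\geq\frac12\min\left\{|\Omega|,\frac{|S||\Gamma|}{K}\right\}.
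\]
Thus $|S(\Gamma)|>\frac12\min\{|\Omega|,k|\Gamma|\}$ whenever $k>0$ and $|S|\geq kK$.
\end{thm}

We also recover \cite[Corollary 1.1]{gill}. Applied to the action of $G$ on itself, it yields Theorem~\ref{t: gowers}.

\begin{cor}\label{c: mixing}
If $S\subseteq G$ and $\Delta_1,\Delta_2\subseteq\Omega$ satisfy $|S||\Delta_1||\Delta_2|\geq|\Omega|^2|G|/d_H$, then $S(\Delta_1)$ meets $\Delta_2$.
\end{cor}

\subsection{Earlier proofs}

Gill obtains Theorem~\ref{t: degree} from the eigenvalues of circulant matrices, using two lemmas of \cite{bnp}. Much shorter arguments are available, at least for the regular action, and the shortest that we know are of two kinds.
\begin{itemize}
\item {\bf Fourier analysis}: One combines Parseval's identity with the submultiplicativity of the Hilbert--Schmidt norm; see \cite[\S13]{gowers2} and \cite[Lemma 2.1]{peluse}. Austin \cite[Corollary 3]{austin} treats general unitary representations in a similar way. These proofs take Schur's orthogonality relations as known, and the inequality in question already contains a case of those relations (see \S\ref{s: sharp}).
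\item {\bf Singular values}: Bergelson and Tao \cite[Proposition 3]{bt} show that the top singular space of a convolution operator is invariant, and then compare the operator norm with the Hilbert--Schmidt norm. Tserunyan \cite[\S5]{tserunyan} notes that this works for other actions too. Szegedy \cite{szegedy} has a related spectral argument for invariant kernels on coset spaces.
\end{itemize}

Our proof of Theorem~\ref{t: degree} is closest to that of Bergelson and Tao. It keeps their central idea, which goes back through \cite{bnp,gowers} to Sarnak and Xue \cite{sx}: extremal vectors fill out an invariant subspace, and so there are many of them. The same idea underlies the usual eigenvalue proof that an orbit in an irreducible representation is a tight frame (see \cite{cg,vw}). We therefore claim neither a new mechanism nor that the inequality in Lemma~\ref{l: key} is new. The simplification is that the operator, and the theory quoted about it, can be discarded. The singular space is replaced by the zero set of a non-negative quadratic form, and the Hilbert--Schmidt norm by Bessel's inequality. This zero set lies in $V$ itself, so the definition of $d_H$ applies to it directly.

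The only earlier proof of Theorem~\ref{t: multiplicity} that we know is Gill's, for $X=\chi_S$, which uses the singular value decomposition of a bipartite multigraph. We instead estimate one irreducible component at a time, as in the Fourier proof. Doing this in $\C^\Omega$ makes Parseval's identity on $G$ unnecessary. The deduction of Theorem~\ref{t: growth} is that of \cite{bnp,gill}.

\subsection{Structure of the paper}

Theorems~\ref{t: degree} and \ref{t: multiplicity} are proved, independently of each other, in \S\ref{s: first} and \S\ref{s: second}. Their consequences for sets are derived in \S\ref{s: growth}. In \S\ref{s: further}, which is not needed for the proofs, we ask how far the argument could be improved.

\section{The first convolution theorem}\label{s: first}

All that we need to know about $d_H$ is this: \emph{a non-zero $G$-invariant subspace $W$ of $V$ has dimension at least $d_H$}. Indeed $W+iW$ contains an irreducible component of $\C^\Omega$. That component is non-trivial because, by transitivity, an invariant function that sums to $0$ is zero.

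\begin{lem}\label{l: key}
For all $f,v\in V$,
\[
\sum_{g\in G}\langle gf,v\rangle^2\leq\frac{|G|}{d_H}\|f\|^2\|v\|^2.
\]
\end{lem}

\begin{proof}
Fix $f$, and let $\lambda$ be the maximum of the left-hand side over unit vectors $v\in V$. The quadratic form
\[
Q(v)=\lambda\|v\|^2-\sum_{g\in G}\langle gf,v\rangle^2
\]
is non-negative on $V$, so the parallelogram law $Q(v+w)+Q(v-w)=2Q(v)+2Q(w)$ shows that its zeros form a subspace. This subspace is non-zero by the choice of $\lambda$, and it is invariant since $Q(hv)=Q(v)$ for $h\in G$. Hence it contains orthonormal vectors $e_1,\dots,e_{d_H}$, and Bessel's inequality gives
\[
d_H\lambda=\sum_{g\in G}\sum_{i=1}^{d_H}\langle gf,e_i\rangle^2\leq\sum_{g\in G}\|gf\|^2=|G|\,\|f\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: degree}]
For any $Z:G\to\R$ and $f\in V$, put $v=Z\ast f\in V$. By Cauchy--Schwarz and the lemma,
\begin{equation}\label{e: zero sum}
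\|v\|^2=\sum_{g\in G}Z(g)\langle gf,v\rangle\leq\sqrt{|G|/d_H}\cdot\|Z\|\cdot\|f\|\cdot\|v\|.
\end{equation}
Now take $Z=X-U_G$ and $f=Y-U_\Omega$. Each of $X\ast U_\Omega$, $U_G\ast Y$ and $U_G\ast U_\Omega$ is constant with sum $1$, and so equals $U_\Omega$. Thus $v=X\ast Y-U_\Omega$, and \eqref{e: zero sum} is the theorem.
\end{proof}

\section{The second convolution theorem}\label{s: second}

\begin{proof}[Proof of Theorem~\ref{t: multiplicity}]
Let $W$ be an invariant subspace of $\C^\Omega$, with orthonormal basis $(e_j)$ and character $\theta(g)=\sum_j\langle ge_j,e_j\rangle$. The non-negative number
\[
t(W)=\sum_j\|X\ast e_j\|^2=\sum_{g,h\in G}X(g)X(h)\,\theta(h^{-1}g)
\]
depends only on the isomorphism type of $W$ and is additive over direct sums. Any unit vector of $W$ can serve as $e_1$, so $\|X\ast w\|^2\leq t(W)\|w\|^2$ for all $w\in W$.

Write $\C^\Omega$ as an orthogonal sum of irreducible subspaces $W_0,\dots,W_n$, where $W_0$ consists of the constants. For $i\geq1$ at least $m_H$ of the summands are isomorphic to $W_i$, so $t(W_i)\leq t(\C^\Omega)/m_H$. Since $f\in V$, we have $f=f_1+\dots+f_n$ with $f_i\in W_i$. Also $X\ast f_i\in W_i$, so by Pythagoras' theorem
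\[
\|X\ast f\|^2=\sum_{i=1}^n\|X\ast f_i\|^2\leq\sum_{i=1}^nt(W_i)\|f_i\|^2\leq\frac{t(\C^\Omega)}{m_H}\|f\|^2.
\]

It remains to compute $t(\C^\Omega)$ in the basis of point masses. For $\alpha,\beta\in\Omega$ the set $\{g\mid g\alpha=\beta\}$ has the form $g_1Hg_2$, and so contains at most $\ell_S$ elements of $S$. By Cauchy--Schwarz,
\[
t(\C^\Omega)=\sum_{\alpha,\beta}\Big(\sum_{g:\,g\alpha=\beta}X(g)\Big)^2\leq\ell_S\sum_{\alpha,\beta}\ \sum_{g:\,g\alpha=\beta}X(g)^2=\ell_S|\Omega|\,\|X\|^2.\qedhere
\]
\end{proof}

\section{Growth of large sets}\label{s: growth}

\begin{proof}[Proof of Theorem~\ref{t: growth}]
Put $X=\chi_S/|S|$, $Y=\chi_\Gamma/|\Gamma|$ and $f=Y-U_\Omega$. Then $\|X\|^2=1/|S|$ and $\|f\|^2=1/|\Gamma|-1/|\Omega|$. For either value of $K$ we have $\|X\ast f\|^2\leq K\|X\|^2\|f\|^2$, by \eqref{e: zero sum} or by Theorem~\ref{t: multiplicity}.

The function $X\ast Y$ has sum $1$ and vanishes outside $S(\Gamma)$. It is also the sum of the orthogonal functions $U_\Omega$ and $X\ast f$. Cauchy--Schwarz therefore gives
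\[
\frac1{|S(\Gamma)|}\leq\|X\ast Y\|^2=\frac1{|\Omega|}+\|X\ast f\|^2<\frac1{|\Omega|}+\frac{K}{|S||\Gamma|}.
\]
Taking reciprocals proves the first inequality. The second holds because a sum of two terms is at most twice the larger.
\end{proof}

The corollary needs only Lemma~\ref{l: key}.

\begin{proof}[Proof of Corollary~\ref{c: mixing}]
The hypothesis forces all three sets to be non-empty. Put $f_i=\chi_{\Delta_i}-|\Delta_i|U_\Omega\in V$, so that $\|f_i\|^2<|\Delta_i|$ and
\[
\langle gf_1,f_2\rangle=|g\Delta_1\cap\Delta_2|-\frac{|\Delta_1||\Delta_2|}{|\Omega|}.
\]
If $S(\Delta_1)$ misses $\Delta_2$, then keeping only the terms with $g\in S$ in Lemma~\ref{l: key} gives
\[
|S|\,\frac{|\Delta_1|^2|\Delta_2|^2}{|\Omega|^2}<\frac{|G|}{d_H}|\Delta_1||\Delta_2|,
\]
contrary to the hypothesis.
\end{proof}

\section{Further remarks}\label{s: further}

\subsection{The best constant}\label{s: sharp}

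Let $r$ be the least dimension of a non-zero invariant subspace of $V$. Then $r\geq d_H$, and \S\ref{s: first} holds word for word with $r$ in place of $d_H$. (Real degrees are also used in \cite{bnp}.) In this form the argument loses nothing.

\begin{prop}
For every transitive action, the smallest constant that can replace $\sqrt{|G|/d_H}$ in Theorem~\ref{t: degree} is $\sqrt{|G|/r}$.
\end{prop}

\begin{proof}
Let $W\subseteq V$ be invariant of dimension $r$, with orthonormal basis $e_1,\dots,e_r$, and let $f\in W$ be a unit vector. The $r$ numbers $\sum_g\langle gf,e_i\rangle^2$ add up to $|G|$ and none exceeds $|G|/r$, so
\begin{equation}\label{e: schur}
\sum_{g\in G}\langle gf,e_1\rangle^2=|G|/r.
\end{equation}
Put $Z(g)=\langle gf,e_1\rangle$. Then $Z$ sums to $0$, because $\sum_g gf=0$, and
\[
\|Z\ast f\|\geq\langle Z\ast f,e_1\rangle=\|Z\|^2=\sqrt{|G|/r}\cdot\|Z\|.
\]
For small $\epsilon>0$, the probability distributions $X=U_G+\epsilon Z$ and $Y=U_\Omega+\epsilon f$ thus attain the constant $\sqrt{|G|/r}$.
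\end{proof}

Equation \eqref{e: schur} is an instance of Schur's orthogonality relations, obtained here as a consequence of the proof.

\subsection{The role of the maximum}

Lemma~\ref{l: key} has no analogue over $\mathbb{Q}$. Let $G=\mathbb{Z}/p\mathbb{Z}$ act on itself, where $p\geq5$ is prime. The rational functions that sum to $0$ form an irreducible rational representation of dimension $p-1$. Yet for $f=\chi_{\{0\}}-\chi_{\{1\}}$ we have
\[
\sum_{g\in G}\langle gf,f\rangle^2=6>\frac{p}{p-1}\|f\|^4.
\]
So a proof that uses only the dimensions of invariant subspaces must appeal to some property of $\R$ that $\mathbb{Q}$ lacks. In ours, that property is the existence of the maximum $\lambda$.

\begin{thebibliography}{99}

\bibitem{austin}
T.~Austin, \emph{Quantitative equidistribution for certain quadruples in quasi-random groups}, arXiv:1310.6781 (corrected version).

\bibitem{bnp}
L.~Babai, N.~Nikolov and L.~Pyber, \emph{Product growth and mixing in finite groups}, Proc. 19th ACM--SIAM Symposium on Discrete Algorithms (2008), 248--257.

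\bibitem{bt}
V.~Bergelson and T.~Tao, \emph{Multiple recurrence in quasirandom groups}, Geom. Funct. Anal. \textbf{24} (2014), 1--48; arXiv:1211.6372.

\bibitem{cg}
N.~Cotfas and J.~P.~Gazeau, \emph{Finite tight frames and some applications}, arXiv:0803.0077.

\bibitem{gill}
N.~Gill, \emph{Quasirandom group actions}, Forum Math. Sigma \textbf{4} (2016), e24. Numbering follows the February 2013 version, arXiv:1302.1186.

\bibitem{gowers}
W.~T.~Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem{gowers2}
W.~T.~Gowers, \emph{Generalizations of Fourier analysis, and how to apply them}, Bull. Amer. Math. Soc. \textbf{54} (2017), 1--44.

\bibitem{peluse}
S.~Peluse, \emph{Mixing for three-term progressions in finite simple groups}, arXiv:1612.07385.

\bibitem{sx}
P.~Sarnak and X.~Xue, \emph{Bounds for multiplicities of automorphic representations}, Duke Math. J. \textbf{64} (1991), 207--227.

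\bibitem{szegedy}
B.~Szegedy, \emph{Limits of kernel operators and the spectral regularity lemma}, arXiv:1003.5588.

\bibitem{tserunyan}
A.~Tserunyan, \emph{Mixing and double recurrence in probability groups}, arXiv:1405.5629.

\bibitem{vw}
R.~Vale and S.~Waldron, \emph{Tight frames and their symmetries}, Constr. Approx. \textbf{21} (2005), 83--112.

\end{thebibliography}

\end{document}
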